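\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=28pt}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\mL}{\mathfrak{L}}
\newcommand{\mA}{\mathfrak{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfu}{\mathbf{u}}
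\newcommand{\bl}{{\bm\lambda}}
\newcommand{\bx}{{\bm\xi}}
\newcommand{\oO}{{\overline\Omega}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\mat}{mat}

\begin{document}

\title[Crystals from arbitrary slope data]{Crystals from arbitrary slope data on quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E10, 17B10, 16G20}

\begin{abstract}
Sam and Tingley realized the highest weight crystals of $\asl_n$ on multi-partitions by flowing the Lagrangian components of quiver varieties to torus fixed points. Their description requires the slope datum of the flow to be positive and aligned. We remove both hypotheses. In every symmetric type, we show that the fixed components with Lagrangian attracting set form a normal crystal, computed by a bracket rule. For $\asl_n$ we prove an analogue of Greene's theorem, which characterizes without recursion the multi-partitions that realize $B(\Lambda)$. Special cases are the Uglov and Kleshchev multi-partitions, for all $n$ and all levels. We also prove Kashiwara's conjecture on Nakajima's monomial crystal, for every symmetrizable Kac--Moody algebra.
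\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The crystal $B(\Lambda)$ of an integrable highest weight $\asl_n$-module has many models whose vertices are partitions or tuples of partitions \cite{MM, JMMO, Fay}. Sam and Tingley \cite{ST} obtained a large family of them from one geometric construction. The irreducible components of Nakajima's Lagrangian quiver varieties $\mL(\bfv)$ realize $B(\Lambda)$. A general \emph{slope datum} $\bx=(\xi_\Omega,\xi_\oO,\xi_1,\dots,\xi_\ell)$ defines a flow which carries a generic point of each component to a torus fixed point, and so gives a map $M_\bx$ from $B(\Lambda)$ to multi-partitions. This map is injective whenever $K=\xi_\Omega+\xi_\oO$ is positive. Their main result \cite[Theorems 6.2 and 6.4]{ST} assumes also that $\xi_\Omega,\xi_\oO>0$ and that $\bx$ is \emph{aligned}, meaning $|\xi_k-\xi_{k'}|<K$ for all $k,k'$. It says that the image of $M_\bx$ is then the set of $\bx$-regular multi-partitions, and that the crystal operators are given by canceling brackets. They ask for a description of the image and the operators without these assumptions \cite[Question 10.2]{ST}. Here we give one for every general $\bx$ with $K>0$.

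The geometric part of the argument works for any symmetric Kac--Moody algebra. We replace $\mL(\bfv)$ by the set of all points that have a limit under the flow. It was conjectured in \cite[\S10]{ST} that this set is pure of half the ambient dimension. That is false (Example~\ref{ex:impure}). Its half-dimensional components, however, always form a normal crystal, and the crystal operators can be read off from the fixed components (Theorem~\ref{thm:general}). This supplies the larger crystal sought in \cite[Question 10.3]{ST}. The main step is a transversality statement, which takes the place of the explicit tangent vectors of \cite{ST}.

For $\asl_n$ it follows that the $\bx$-regular multi-partitions always form a normal crystal under the bracket rule, and that $\im M_\bx$ is the component of the empty multi-partition (Theorem~\ref{thm:brackets}). It remains to recognize this component. We draw a multi-partition on a periodic abacus and put a partial order on the beads. The highest weight of its component is then given by the sizes of the largest sets of beads with no long chain. Consequently $\im M_\bx$ consists of the regular multi-partitions for which a prescribed number of beads can be chosen from each runner without creating a long chain (Theorem~\ref{thm:greene}). We also find the exact condition on $\bx$ under which every regular multi-partition lies in the image (Theorem~\ref{thm:sharp}).

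When $\xi_\Omega<0$ and $K$ is small, the image consists of Uglov multi-partitions, and Kleshchev multi-partitions are a limiting case. Describing these sets without recursion is an old problem; see for instance \cite{GH}. It was solved for multicharges in a fundamental domain in \cite{FLOTW}, for Kleshchev bipartitions by Ariki, Kreiman and Tsuchioka \cite{AKT}, and recently for Kleshchev multi-partitions with $n=2$ by Allen et al.\ \cite{A+}. Jacon \cite{Jac} gave a general recursive test that avoids the crystal graph. Corollary~\ref{cor:uglov} is a non-recursive criterion for all $n$, all levels and all multicharges.

In \S\ref{sec:monomial} we apply the geometry to Nakajima's monomials. Kashiwara conjectured that every product of positive powers of the variables generates a highest weight crystal \cite[Conjecture 1]{Kas3}. This was known for bipartite diagrams under a parity condition \cite{Nak4, Kas3}, and for $\asl_n$ in level one \cite{Tin} and for aligned monomials \cite[\S8]{ST}. We prove it for all symmetrizable types, with arbitrary real shifts.

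Several ideas used here come from earlier work. Attaching monomials to fixed components is due to Nakajima \cite{Nak4}. For bipartite diagrams with the parity condition, every fixed component has Lagrangian attracting set, and one obtains the product monomial crystal of \cite[\S7]{KTWWY}. Tensor product varieties \cite{Nak3, Mal} are another precedent, and our crystal operators are defined exactly as in \cite{KS, Sai, Nak3}. The chain condition was suggested by Greene's theorem \cite{Gre} and its relation to generic nilpotent matrices \cite{Gan}. Highest weight elements of Fock space crystals were described on the abacus by Jacon and Lecouvey \cite{JL}. The proof of Lemma~\ref{lem:two} adapts a way of showing that last passage values are invariant under Pitman transforms; see \cite[\S4]{DOV}.

\section{Notation}

The following symbols are used in more than one section.

\medskip
\begin{tabular}{l|l|l}
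Symbol & Meaning & Defined in\\ \hline
$\mM(\bfv)$, $\mL(\bfv)$, $d(\bfv)$ & Quiver varieties; half of $\dim\mM(\bfv)$ & \S\ref{ss:qv}\\
$\sigma_i$, $\tau_i$, $R_i$, $H_i$ & The complex at vertex $i$ and its cohomology & \S\ref{ss:qv}\\
$\bx$, $K$, $c_a$, $\xi_k$ & Slope datum & \S\ref{ss:slope}\\
$\mA_F$, $\mA(\bfv)$, $\cB$ & Attracting sets and their crystal & \S\ref{ss:slope}, \S\ref{ss:main}\\
$Y_{i,h}$, $A_{i,h}$, $\Psi$ & Monomials & \S\ref{ss:main}\\
$\bl$, $h(b)$, $v_j(\bl)$ & Multi-partition, height, number of $j$-boxes & \S\ref{ss:mp}\\
$x(\beta)$, $u(\beta)$, $\prec$, $g_j(\bl)$ & Abacus data & \S\ref{ss:abacus}
\end{tabular}

\section{Background}

\subsection{Crystals}
Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, coroots $\alpha_i^\vee$ and fundamental weights $\Lambda_i$, for $i\in I$. We refer to \cite{Kas1} for crystals. We call a crystal \emph{normal} if it is a disjoint union of crystals $B(\nu)$ with $\nu$ dominant, and we write $e_i^{\max}b=e_i^{\eps_i(b)}b$.

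\begin{Lemma}\label{lem:inj}
Let $X$ be a set with operators $e_i\colon X\to X\sqcup\{0\}$. Any map $B(\nu)\to X$ commuting with all $e_i$ is injective.
\end{Lemma}

\begin{proof}
Suppose $b$ and $b'$ have the same image. A word in the $e_i$ that takes $b$ to the highest weight element takes $b'$ to a nonzero element killed by every $e_i$, which is again the highest weight element. Each $e_i$ is injective where it is nonzero, so $b=b'$.
\end{proof}

\subsection{Quiver varieties}\label{ss:qv}
We use the conventions of \cite{ST}. Let $\g$ be symmetric, given by a finite graph without loops, with Cartan matrix $C$. Each edge gives two opposite arrows $a,\bar a$. Choose an orientation $\Omega$, and let $\epsilon(a)$ be $1$ on $\Omega$ and $-1$ on its complement $\oO$. Fix $p\colon\{1,\dots,\ell\}\to I$, an $I$-graded space $W$ with basis $w_k\in W_{p(k)}$, and $\Lambda=\sum_k\Lambda_{p(k)}$.

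Let $V$ be $I$-graded of dimension $\bfv$, and put $\wt\bfv=\Lambda-\sum v_i\alpha_i$. Consider triples $(x,s,t)$, where $x_a\colon V_i\to V_j$ for each arrow $a\colon i\to j$, and $s\colon V\to W$, $t\colon W\to V$ are $I$-graded. At each vertex they define maps
\begin{equation}\label{eq:complex}
V_i\xrightarrow{\ \sigma_i=(s,\;x_a)\ }\widetilde V_i=W_i\oplus\bigoplus_{a\colon i\to j}V_j\xrightarrow{\ \tau_i=(t,\;\epsilon(a)x_{\bar a})\ }V_i .
\end{equation}
The triples form a symplectic vector space in which $\sigma_i$ and $\tau_i$ are dual coordinates under the trace pairing. The moment map for $\GL(V)=\prod\GL(V_i)$ is $\mu=(\tau_i\sigma_i)_i$. A \emph{representation} is a triple with $\mu=0$, and it is \emph{stable} if $\im t$ generates $V$ under $x$.

The group $\GL(V)$ acts freely on stable representations. The quotient $\mM(\bfv)$, if nonempty, is smooth and symplectic of dimension $2d(\bfv)$, where
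\[
d(\bfv)=\sum_i v_i\dim W_i-\tfrac12\bfv^{T}C\bfv .
\]
The subvariety $\mL(\bfv)$ where $s=0$ and $x$ is nilpotent is pure of dimension $d(\bfv)$ \cite{Nak1, Nak2}. The natural map from $\mM(\bfv)$ to the affine quotient of $\mu^{-1}(0)$ is projective \cite[\S3]{Nak2}. The functions on that quotient are generated by the traces of $x$ along cycles and the matrix entries of the maps $s\,x_\pi t$, where $\pi$ is a path \cite[Theorem 1.3]{Lus2}.

At a stable point $\tau_i$ is onto. Put $R_i=\ker\sigma_i$ and $H_i=\ker\tau_i/\im\sigma_i$. Then $\dim H_i-\dim R_i=\langle\alpha_i^\vee,\wt\bfv\rangle$.

\subsection{Crystal structure on quiver varieties}\label{ss:facts}
We need two standard facts.

\begin{enumerate}[label={\rm(Q\arabic*)},leftmargin=34pt]
\item Let $\mM_{i,r}(\bfv)$ be the locus where $\dim R_i=r$. The map $V\mapsto V/R_i$ identifies it with the Grassmann bundle of $r$-dimensional quotients of $H_i$ over $\mM_{i,0}(\bfv-r\mathbf 1_i)$ \cite[\S4]{Nak2}. The fibers have dimension $d(\bfv)-d(\bfv-r\mathbf 1_i)$.

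\item Call a nilpotent representation $(U,y)$ with $W=0$ a \emph{nilpotent module}. The nilpotent modules on a space $U$ of dimension $\bfu$ form a variety of pure dimension $\dim\GL(U)-\frac12\bfu^TC\bfu$ \cite{Lus1}. The irreducible components $X$ of these varieties realize $B(\infty)$ \cite{KS}. Here $\eps_i(X)$ and $\eps_i^*(X)$ are the generic dimensions of the $i$-socle and the $i$-top, and the quotient of a generic module in $X$ by its $i$-socle lies in $e_i^{\max}X$. The components with $\eps_i^*(X)\le\langle\alpha_i^\vee,\nu\rangle$ for all $i$ form $B(\nu)$, with the same operators $e_i$ \cite[Proposition 8.2]{Kas1}.
\end{enumerate}

\section{A framework for arbitrary slope data}\label{sec:framework}

\subsection{Attracting sets}\label{ss:slope}

\begin{Definition}
A \emph{slope datum} $\bx$ consists of real numbers $\xi_1,\dots,\xi_\ell$, a real number $K>0$, and a real number $c_a$ for each arrow, such that $c_a+c_{\bar a}=K$.
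\end{Definition}

Give $w_k$ degree $\xi_k$, and suppose $V=\bigoplus_{h\in\br}V(h)$ is graded compatibly with $I$. The \emph{excess} of a homogeneous component of $x_a$, $s$ or $t$ is its degree minus $c_a$, $K$ or $0$ respectively. A representation is \emph{homogeneous} if all its components have excess $0$, and \emph{filtered} if they all have excess $\ge0$. We write $V^{\ge h}=\bigoplus_{h'\ge h}V(h')$.

Let $S$ be a set of pairs $(\pi,k)$, with $\pi$ a path starting at $p(k)$. Let $O_S\subset\mM(\bfv)$ be the open set where the vectors $x_\pi t(w_k)$ form a basis of $V$. Finitely many of these charts cover $\mM(\bfv)$. Writing $(x,s,t)$ in this basis gives each point of $O_S$ a \emph{normalized} representative. We give $x_\pi t(w_k)$ the degree $\xi_k+\sum_{a\in\pi}c_a$.

If $\bx$ is integral, then $z\in\bc^*$ acts on $\mM(\bfv)$ by
\[
z\cdot[x,s,t]=[z^{c_a}x_a,\;z^KD^{-1}s,\;tD],\qquad Dw_k=z^{\xi_k}w_k .
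\]
This action preserves each chart, and it multiplies a normalized matrix entry of excess $d$ by $z^{-d}$. So the fixed points are the points with a homogeneous representative. Also, $\lim_{z\to\infty}z\cdot\qq=\pp$ if and only if $\qq$ has a filtered representative whose part of excess $0$ represents $\pp$. Indeed, a chart containing the limit must contain $\qq$, and we can use the normalized representative.

For real $\bx$ we take these descriptions as the definitions of fixed points and limits. For bounded $\bfv$, these notions and the relative order of all degrees occurring below depend only on the signs ($+$, $0$ or $-$) of finitely many integer linear forms in $\bx$. Some integral datum has the same signs. Thus our definitions agree with the limiting procedure of \cite[\S4]{ST}, and in the proofs of this section we may assume $\bx$ is integral.

Let $F$ be a connected component of the fixed locus. The graded dimensions $v_{i,h}=\dim V_i(h)$ are constant on $F$. Let $\mA_F$ be the set of points with limit in $F$, and let $\mA(\bfv)=\bigsqcup_F\mA_F$. For $\pp\in F$, the tangent space $T_\pp\mM(\bfv)=\bigoplus_dT[d]$ is graded by excess. By \cite[Theorem 4.1]{BB}, $\mA_F$ is an affine bundle over $F$. It is therefore smooth and irreducible, and $T_\pp\mA_F=\bigoplus_{d\ge0}T[d]$. The symplectic form pairs $T[d]$ with $T[-K-d]$, so
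\begin{equation}\label{eq:dim}
\dim\mA_F=d(\bfv)-\tfrac12\sum_{-K<d<0}\dim T[d].
\end{equation}

\begin{Definition}
The component $F$ is \emph{regular} if $T[d]=0$ for all $-K<d<0$.
\end{Definition}

\begin{Lemma}\label{lem:closed}
The set $\mA(\bfv)$ is closed. If $U\subset V$ is a nilpotent submodule killed by $s$, then $V$ has a limit if and only if $V/U$ does. In particular $\mL(\bfv)\subset\mA(\bfv)$.
\end{Lemma}

\begin{proof}
Since the map to the affine quotient is projective, a point has a limit if and only if its image does. This happens exactly when all of the generating functions from \S\ref{ss:qv} that have positive weight vanish on it. These functions take the same values on $V$ and $V/U$.
\end{proof}

\begin{Example}\label{ex:impure}
Take $\ell=3$, $p(1)=p(2)=p(3)=i$ and $\bfv=\mathbf 1_i$, so that $\mM(\bfv)=T^*\mathbb P^2$. Let $(\xi_1,\xi_2,\xi_3)$ be close to $(0,0.6K,1.2K)$. A point has a limit if and only if $st$ kills $w_2$ and $w_3$ and sends $w_1$ into $\bc w_3$. So $\mA(\bfv)$ is the union of the zero section and a line in one cotangent fiber. This disproves the purity conjecture at the end of \cite[\S10]{ST}.
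\end{Example}

\subsection{The crystal of regular components}\label{ss:main}
Let $\cB$ be the set of irreducible components of $\mA(\bfv)$ of dimension $d(\bfv)$, for all $\bfv$. By \eqref{eq:dim} there are no components of larger dimension, and $F\mapsto\overline{\mA_F}$ is a bijection from the regular fixed components to $\cB$. We identify these two sets. Then $\coprod_\bfv\Irr\mL(\bfv)\subset\cB$, and this inclusion is the map $M_\bx$ of \cite{ST}.

For $Z\in\cB$, let $\eps_i(Z)$ be the generic value of $\dim R_i$ on $Z$. By (Q1) and Lemma~\ref{lem:closed}, the set $\mA(\bfv)\cap\mM_{i,r}(\bfv)$ is a Grassmann bundle over $\mA(\bfv-r\mathbf 1_i)\cap\mM_{i,0}(\bfv-r\mathbf 1_i)$. Hence $\cB$ is partitioned into strings $Z_0,\dots,Z_m$. Here $\eps_i(Z_0)=0$, $m=\langle\alpha_i^\vee,\wt Z_0\rangle$, and $Z_r$ is the closure of the bundle of $r$-dimensional quotients of $H_i$ over an open subset of $Z_0$. Set $e_iZ_r=Z_{r-1}$ and $f_iZ_r=Z_{r+1}$, with $Z_{-1}=Z_{m+1}=0$. The quotient of a generic point of $Z$ by a generic line in $R_i$ is then a generic point of $e_iZ$. On $\coprod_\bfv\Irr\mL(\bfv)$ this is Saito's realization of $B(\Lambda)$ \cite{Sai}.

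To compute the operators we use Laurent monomials $M=\prod Y_{i,h}^{y_{i,h}}$, where $i\in I$ and $h\in\br$. Put
\[
A_{i,h}=Y_{i,h}\,Y_{i,h+K}\prod_{a\colon i\to j}Y_{j,h+c_a}^{-1},\qquad
\Psi(F)=\prod_kY_{p(k),\xi_k}\prod_{i,h}A_{i,h}^{-v_{i,h}} .
\]
The \emph{$i$-string} of $M$ has a ``('' of index $h$ for each factor $Y_{i,h}$ and a ``)'' of index $h$ for each factor $Y_{i,h}^{-1}$. It is written with the index decreasing from left to right. Cancel pairs ``()'' repeatedly. If the rightmost uncanceled ``)'' has index $h+K$, set $\tilde e_iM=A_{i,h}M$. If the leftmost uncanceled ``('' has index $h$, set $\tilde f_iM=A_{i,h}^{-1}M$. When there is no such bracket the result is $0$. Call $M$ \emph{good} if $y_{i,h}>0$ and $y_{i,h'}<0$ never hold together with $0<h'-h<K$.

\begin{Theorem}\label{thm:general}
Let $\g$ be symmetric and let $\bx$ be any slope datum.
\begin{enumerate}
\item The crystal $\cB$ of regular fixed components is normal, and $\im M_\bx$ is the connected component of the point $\mM(0)$.
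\item For $F$ regular, $\Psi(F)$ is good, $\Psi(e_iF)=\tilde e_i\Psi(F)$ and $\Psi(f_iF)=\tilde f_i\Psi(F)$, where $\Psi(0)=0$. When $\tilde e_i$ multiplies $\Psi(F)$ by $A_{i,h}$, the operator $e_i$ lowers $v_{i,h}$ by one and leaves the other graded dimensions unchanged.
\end{enumerate}
\end{Theorem}

\subsection{Proof of Theorem \ref{thm:general}(ii)}
Fix $i$, a fixed component $F$, and a homogeneous representative of a point $\pp\in F$. Write $\sigma,\tau,R,H$ for $\sigma_i,\tau_i,R_i,H_i$ at $\pp$. Grade $\widetilde V_i$ by raising the degrees in the summand indexed by $a$ by $c_{\bar a}$. Then $\tau$ has degree $0$ and $\sigma$ has degree $K$. Taking the Euler characteristic of \eqref{eq:complex} in each degree shows that the exponents of $\Psi(F)$ are
\begin{equation}\label{eq:exp}
y_{i,h}=\dim H(h)-\dim R(h-K).
\end{equation}

A tangent vector $(\dot x,\dot s,\dot t)$ satisfies $\tau\dot\sigma=-\dot\tau\sigma$, so $\dot\sigma$ maps $R$ into $\ker\tau$. If the vector is tangent to the $\GL(V)$-orbit, then $\dot\sigma$ maps $R$ into $\im\sigma$. We obtain a linear map
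\[
\phi\colon T_\pp\mM(\bfv)\to\Hom(R,H),
\]
which sends $T[d]$ to maps of degree $K+d$.

\begin{Lemma}\label{lem:onto}
The map $\phi$ is surjective.
\end{Lemma}

\begin{proof}
Suppose $\psi\in\Hom(H,R)$ is orthogonal to $\im\phi$ under the trace pairing. Lift $\psi$ to $\ker\tau$ and extend it to a map $\widetilde\psi\colon\widetilde V_i\to R$. Let $\eta$ be the triple whose $\tau_i$-coordinate is $\widetilde\psi$ and whose other coordinates vanish. Its symplectic pairing with a vector in $\ker d\mu$ is $\pm\tr(\widetilde\psi\dot\sigma)=0$. Hence $\eta$ is tangent to the orbit, so $\eta=([g,x],-sg,gt)$ for some $g\in\mathfrak{gl}(V)$.

The maps $[g,x_a]$ and $gt$ take values in $R$, which is killed by $x$. So the composite of $g$ with $V\to V/R$ commutes with $x$ and kills $\im t$. By stability it is zero. Thus $\im g\subset R$ and $x_ag=0$ for all $a$. It follows that $\widetilde\psi=g\tau$, which vanishes on $\ker\tau$. So $\psi=0$.
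\end{proof}

\begin{Lemma}\label{lem:kernel}
Let $\qq\in\mA_F$ be generic, with a filtered representative. For every $h$, the dimension of $\ker\sigma_i(\qq)\cap V^{\ge h}$ is the number of uncanceled brackets {\rm ``)''} of index at least $h+K$ in the $i$-string of $\Psi(F)$.
\end{Lemma}

\begin{proof}
Work in a chart containing $\pp$. The points $\qq\in\mA_F$ near $\pp$ have filtered normalized representatives on the same graded space $V$. Choose graded decompositions
\[
V_i=R\oplus E,\qquad\widetilde V_i=H\oplus E'\oplus E'',
\]
where $E'=\sigma E$ and $H\oplus E'=\ker\tau$. For $\qq$ near $\pp$, the map $\tau_i(\qq)$ is injective on $E''$. Since $\tau_i(\qq)\sigma_i(\qq)=0$, we may ignore the $E''$-component of $\sigma_i(\qq)$ when computing its kernel. Write the rest of $\sigma_i(\qq)$ as
\[
\begin{pmatrix}\sigma_{11}&\sigma_{12}\\ \sigma_{21}&\sigma_{22}\end{pmatrix}\colon R\oplus E\to H\oplus E'.
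\]
Near $\pp$ the degree $K$ part of $\sigma_{22}$ is invertible, so $\sigma_{22}^{-1}$ exists and has components of degree $\ge-K$. Therefore
\[
\Phi(\qq)=\sigma_{11}-\sigma_{12}\sigma_{22}^{-1}\sigma_{21}
\]
lies in the space $\Hom(R,H)^{\ge K}$ of maps with components of degree $\ge K$. The map $v\mapsto v-\sigma_{22}^{-1}\sigma_{21}v$ is an isomorphism $\ker\Phi(\qq)\to\ker\sigma_i(\qq)$, and both it and its inverse preserve the filtrations.

The blocks $\sigma_{12}$ and $\sigma_{21}$ vanish at $\pp$. So the differential of $\Phi$ at $\pp$ is the restriction of $\phi$ to $T_\pp\mA_F=\bigoplus_{d\ge0}T[d]$. By Lemma~\ref{lem:onto} it maps onto $\Hom(R,H)^{\ge K}$. As $\mA_F$ is smooth and irreducible, $\Phi$ is dominant.

Choose homogeneous bases of $R$ and $H$. Write a ``('' of index $h$ for each basis vector of $H(h)$, and a ``)'' of index $h+K$ for each basis vector of $R(h)$. Order them by decreasing index, with ``('' first in case of ties. By \eqref{eq:exp}, this string differs from the $i$-string of $\Psi(F)$ only by canceling pairs. A generic element of $\Hom(R,H)^{\ge K}$ has an independent matrix entry for each pair consisting of a ``('' to the left of a ``)'', and zeros elsewhere. Its rank on $R^{\ge h}$ is therefore the largest number of disjoint such pairs among the brackets of index $\ge h+K$. This is the number of canceled brackets ``)'' among them.
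\end{proof}

Now let $F$ be regular. If $y_{i,h}>0$ and $y_{i,h'}<0$, then by \eqref{eq:exp} there is a nonzero map $R\to H$ of degree $K+h-h'$. Lemma~\ref{lem:onto} gives $T[h-h']\ne0$, so $h'-h\notin(0,K)$. Thus $\Psi(F)$ is good.

By Lemma~\ref{lem:kernel}, $\eps_i(F)$ is the number of uncanceled brackets ``)''. Comparing weights, $\varphi_i(F)$ is the number of uncanceled brackets ``(''. So $e_i$ and $f_i$ give $0$ exactly when $\tilde e_i$ and $\tilde f_i$ do.

Suppose the rightmost uncanceled ``)'' has index $h+K$. By Lemma~\ref{lem:kernel}, for generic $\qq\in\mA_F$ a generic vector $v\in\ker\sigma_i(\qq)$ has its lowest component in degree $h$. The quotient $V/\bc v$ is filtered. Its associated graded is the quotient of the associated graded of $V$ by a line of degree $h$, and in particular it is stable. Since $V/\bc v$ is a generic point of $e_iF$, the operator $e_i$ lowers $v_{i,h}$ by one, and $\Psi(e_iF)=\tilde e_i\Psi(F)$.

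For the statement about $f_i$, it is now enough to show that $\tilde f_i\tilde e_iM=M$ when $M$ is good and $\tilde e_iM\ne0$. Let the rightmost uncanceled ``)'' of $M$ have index $h+K$. Since $M$ is good, no ``('' has index in $(h,h+K)$. Then no ``)'' has index in $[h,h+K)$, because it would be uncanceled. So multiplication by $A_{i,h}$ changes the $i$-string only by turning our bracket into a ``('' of index $h$. This is now the leftmost uncanceled ``('', and $\tilde f_i$ undoes the change. \qed

\subsection{Proof of Theorem \ref{thm:general}(i)}
Each $e_i$ lowers $\bfv$, so every connected component of $\cB$ contains some $Z_0$ killed by all $e_i$. Let $\nu$ be its weight, $\bfv^0$ its dimension vector, and $\nu_i=\langle\alpha_i^\vee,\nu\rangle$. Let $Z_0^\circ\subset Z_0$ be the dense open set on which all $R_i$ vanish. There $\dim H_i=\nu_i$, so $\nu$ is dominant.

Take $(V^0,x^0,s^0,t^0)\in Z_0^\circ$ and a nilpotent module $(U,y)$. Consider representations on $U\oplus V^0$ of the form
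\[
x_a=\begin{pmatrix}y_a&\eta_a\\0&x_a^0\end{pmatrix},\qquad s=(0\ \ s^0),\qquad t=\begin{pmatrix}\theta\\t^0\end{pmatrix}.
\]
Up to change of splitting, they are classified by the middle cohomology $\mathcal E(U)$ of the complex
\[
\bigoplus_i\Hom(V_i^0,U_i)\to\bigoplus_{a\colon i\to j}\Hom(V_i^0,U_j)\oplus\bigoplus_i\Hom(W_i,U_i)\to\bigoplus_i\Hom(V_i^0,U_i).
\]
The first map is $g\mapsto(gx_a^0-y_ag,\,gt^0)$, and the second is the off-diagonal block of $\mu$.

For the one-dimensional module $S_i$ at vertex $i$, this complex is dual to \eqref{eq:complex} for $V^0$. So its only cohomology is $\mathcal E(S_i)=H_i^*$. Its terms are exact in $U$. By induction on the length of $U$, it has only middle cohomology, the functor $\mathcal E$ is exact, and $\dim\mathcal E(U)=\sum\nu_iu_i$.

The extension with class $\zeta$ is unstable if and only if it has a nonzero quotient killing $\im t$. As $V^0$ is stable, $U$ maps onto any such quotient. So instability means that some nonzero map $U\to S_i$ sends $\zeta$ to $0$. By exactness, $\mathcal E(U)$ maps onto
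\[
\mathcal E(\operatorname{top}U)=\bigoplus_i\Hom(H_i,\operatorname{top}_iU),
\]
and $\zeta$ is stable exactly when every component of its image is a surjective map. Hence stable classes exist if and only if $\dim\operatorname{top}_iU\le\nu_i$ for all $i$.

View $X\in B(\nu)$ as a variety of nilpotent modules, using (Q2). The spaces $\mathcal E(U)$ form a vector bundle over $Z_0^\circ\times X$, and the stable classes form a nonempty open subset of it. Let $Z(X)$ be the closure of the image of this subset in $\mM(\bfv^0+\bfu)$. It is irreducible, and it lies in $\mA(\bfv^0+\bfu)$ by Lemma~\ref{lem:closed}. Since all $R_i$ vanish on $V^0$, we can recover $U$ as the largest nilpotent submodule killed by $s$. So the fibers of the map to $Z(X)$ are $\GL(U)$-orbits, and they are free by stability. Therefore
\[
\dim Z(X)=d(\bfv^0)-\tfrac12\bfu^TC\bfu+\sum_i\nu_iu_i=d(\bfv^0+\bfu),
\]
and $Z(X)\in\cB$.

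For each of these extensions, $R_i$ is the $i$-socle of $U$. Hence $\eps_i(Z(X))=\eps_i(X)$, and $e_i^{\max}Z(X)\subset Z(e_i^{\max}X)$. The inclusion is an equality by dimension. An element of a string is determined by $\eps_i$ and $e_i^{\max}$, and the length of the string is determined by the weight. So $X\mapsto Z(X)$ commutes with all $e_i$ and $f_i$. By Lemma~\ref{lem:inj} it identifies $B(\nu)$ with the component of $Z_0$. When $Z_0=\mM(0)$, the varieties $Z(X)$ are the components of the $\mL(\bfv)$. \qed

\section{Definitions for $\asl_n$}\label{sec:asl}

Let $n\ge2$ and $I=\bz/n$, and let $\Omega$ consist of the $n$ arrows $i\to i-1$ of the cyclic quiver. We take $c_a=\xi_\Omega$ on $\Omega$ and $c_a=\xi_\oO$ on $\oO$. So a slope datum is a tuple of real numbers $\bx=(\xi_\Omega,\xi_\oO,\xi_1,\dots,\xi_\ell)$ with $K=\xi_\Omega+\xi_\oO>0$.

\subsection{Multi-partitions}\label{ss:mp}
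Let $\bl=(\lambda(1),\dots,\lambda(\ell))$ be a multi-partition, with $|\bl|$ boxes. The box $b=(k;r,m)$ lies in row $r$ and column $m$ of the $k$th component. Its \emph{color} is $p(k)+m-r\in\bz/n$, and its \emph{height} is
\[
h(b)=\xi_k+(r-1)\xi_\Omega+(m-1)\xi_\oO .
\]
This differs from the height in \cite{ST} by the constant $K$. We call $\bx$ \emph{general} if distinct boxes have distinct heights. Let $v_j(\bl)$ be the number of boxes of $\bl$ with color $j$ modulo $n$. For any partition $\lambda$, put $\arm_\lambda(b)=\lambda_r-m$ and $\leg_\lambda(b)=\lambda'_m-r$.

\begin{Definition}[\cite{ST}]\label{def:regular}
A triple $(b,k,k')$ with $b\in\lambda(k)$ is \emph{illegal} if the numbers $A=\arm_{\lambda(k)}(b)$ and $L=\leg_{\lambda(k')}(b)$ satisfy
\[
p(k)-p(k')+A+L+1\equiv0\pmod n,\qquad 0<\xi_{k'}-\xi_k+(L+1)\xi_\Omega-A\xi_\oO<K .
\]
We call $\bl$ \emph{$\bx$-regular} if it has no illegal triple.
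\end{Definition}

Write a ``('' for each addable node of $\bl$ of color $i$ and a ``)'' for each removable one, in order of decreasing height, and cancel pairs ``()''. The operator $e_i^\bx$ removes the node of the rightmost uncanceled ``)''. The operator $f_i^\bx$ adds the node of the leftmost uncanceled ``(''. Each gives $0$ if there is no such bracket.

\subsection{The periodic abacus}\label{ss:abacus}
A \emph{runner} is a pair $(k,q)$ with $q\in\bz$ and $q\equiv p(k)\pmod n$. We call $q$ its \emph{charge}. For each $r\ge1$, the runner $(k,q)$ carries a \emph{bead} $\beta$ with \emph{position} and \emph{level}
\[
x(\beta)=q+\lambda(k)_r-r+1,\qquad u(\beta)=\xi_k-q\,\xi_\oO+(r-1)K .
\]
The level does not depend on $\bl$. Define a partial order on beads by
\[
\beta\prec\gamma\quad\Longleftrightarrow\quad x(\beta)<x(\gamma)\ \text{ and }\ u(\beta)\ge u(\gamma)+K .
\]
The beads of any one runner form a chain.

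\begin{Definition}\label{def:standard}
Fix an integer $N>|\bl|$. For $j\in\bz$, let $P_j$ be the finite set of beads with position in $(j-N,j+N]$ on runners of charge at most $j+3N$. Call a subset of $P_j$ \emph{short} if it contains no chain of $N+1$ beads. Put
\[
g_j(\bl)=\max\{|S|:S\subset P_j\text{ short}\}-\#\{\beta\in P_j:x(\beta)\le j\}.
\]
We call $\bl$ \emph{$j$-standard} if one can obtain a short set by choosing from each runner $N$ of its beads in $P_j$, or all of them if it has fewer than $N$.
\end{Definition}

\section{The resulting realizations of $\asl_n$ crystals}\label{sec:results}

Throughout this section $\bx$ is any general slope datum. The proofs are in \S\ref{sec:proofs}.

\subsection{The crystal operators}

\begin{Theorem}\label{thm:brackets}
The $\bx$-regular multi-partitions, with the operators $e_i^\bx$ and $f_i^\bx$, form a normal crystal isomorphic to $\cB$. The map $M_\bx$ is an isomorphism from $B(\Lambda)$ onto the component of the empty multi-partition.
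\end{Theorem}

\subsection{The image of $M_\bx$}

\begin{Theorem}\label{thm:greene}
For any choice of $N>|\bl|$ in Definition~\ref{def:standard}, the following hold.
\begin{enumerate}
\item If $\bl$ is $\bx$-regular, its connected component is isomorphic to $B(\nu)$, where
\[
\nu=\Lambda-\sum_{j=0}^{n-1}\bigl(v_j(\bl)-g_j(\bl)\bigr)\alpha_j .
\]
\item A multi-partition $\bl$ lies in $\im M_\bx$ if and only if it is $\bx$-regular and $j$-standard for $j=0,\dots,n-1$.
\end{enumerate}
\end{Theorem}

For example, take $\ell=2$, $p(1)=p(2)=0$, $\xi_2>\xi_1+K$ and $\bl=((1),\varnothing)$. This is regular. The runners $(1,0)$ and $(2,0)$ each have $N$ beads in $P_0$, so all of these must be chosen. The beads of $(2,0)$, followed by the bead of $(1,0)$ in position $1$, form a chain of $N+1$ beads. Hence $\bl\notin\im M_\bx$.

The next result gives the exact range in which the image is as described in \cite{ST}.

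\begin{Theorem}\label{thm:sharp}
The image of $M_\bx$ is the set of all $\bx$-regular multi-partitions if and only if both of the following hold.
\begin{enumerate}
\item $\xi_\Omega>0$ and $\xi_\oO>0$.
\item No $\bx$-regular multi-partition consisting of a single row or a single column, with between $1$ and $n$ boxes, is killed by every $e_i^\bx$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Positive aligned data satisfy (ii). If (i) holds and $p$ is constant, then (ii) says that, when the $\xi_k$ are put in increasing order, consecutive ones differ by less than $K$.
\end{Remark}

\subsection{Uglov and Kleshchev multi-partitions}
Fix integers $\kappa_k\equiv p(k)\pmod n$. In the bracket rule, replace the height of $(k;r,m)$ by the pair $(\kappa_k+m-r,\,k)$, ordered lexicographically. The multi-partitions generated from the empty one are the \emph{Uglov multi-partitions} of multicharge $\kappa$. Using the pair $(k,\,m-r)$ instead gives the \emph{Kleshchev multi-partitions}. Conventions in the literature differ from these by transposing and by reversing the order of the components.

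\begin{Corollary}\label{cor:uglov}
Order the runners lexicographically by $(\kappa_k-q,\,k)$. Declare $\beta\prec\gamma$ when $x(\beta)<x(\gamma)$ and the runner of $\beta$ is greater than or equal to the runner of $\gamma$. Then $\bl$ is an Uglov multi-partition if and only if it is $j$-standard for this order, for $j=0,\dots,n-1$. The same holds for Kleshchev multi-partitions, with the runners ordered by $(k,-q)$.
\end{Corollary}

\begin{proof}
Take $\xi_\oO=1$, $\xi_\Omega=K-1$ and $\xi_k=\kappa_k+k\delta$. Here $1,\delta,K$ are linearly independent over $\mathbb Q$, and $0<K\ll\delta\ll1$ in terms of $N$, $\ell$ and $\kappa$. This datum is general. Heights are $\kappa_k+m-r+k\delta+(r-1)K$ and levels are $\kappa_k-q+k\delta+(r-1)K$. They induce the stated orders on the nodes and beads involved.

The quantity bounded in Definition~\ref{def:regular} equals
\[
(\kappa_{k'}-\kappa_k-A-L-1)+(k'-k)\delta+(L+1)K .
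\]
It is negative if $k=k'$, and has absolute value at least $\delta/2$ otherwise. So every multi-partition with at most $N$ boxes is regular, and Theorems~\ref{thm:brackets} and~\ref{thm:greene} give the first claim. For the second, take the differences $\kappa_{k+1}-\kappa_k$ large compared with $N$ and $n$.
\end{proof}

\section{Proofs of results from Section \ref{sec:results}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:brackets}}
We use the description of the fixed points from \cite[Proposition 2.9 and Theorem 2.11]{NY}, in the form given in \cite[\S5]{ST}. For general $\bx$ they are isolated and indexed by multi-partitions. At the point indexed by $\bl$, the space $V$ has a basis of boxes, graded by color and height. The tangent weights, which are the negatives of the excesses, come in pairs $\omega,K-\omega$. There is one pair for each triple satisfying the congruence in Definition~\ref{def:regular}, and $\omega$ is the quantity bounded there. So the fixed point is regular if and only if $\bl$ is $\bx$-regular.

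Adding the boxes one at a time gives, as in \cite[\S8]{ST},
\[
\Psi(\bl)=\prod_{a\text{ addable}}Y_{\operatorname{color}(a),\,h(a)}\prod_{b\text{ removable}}Y^{-1}_{\operatorname{color}(b),\,h(b)+K}.
\]
No factors cancel, since $\bx$ is general and $(k;r+1,m+1)$ is not addable when $(k;r,m)$ is removable. Let $\bl$ be regular. Then $\Psi(\bl)$ is good by Theorem~\ref{thm:general}. So for an addable node $a$ and a removable node $b$ of the same color,
\begin{equation}\label{eq:gap}
h(a)>h(b)\quad\Longleftrightarrow\quad h(a)>h(b)+K .
\end{equation}
Hence the $i$-string of $\Psi(\bl)$ is the string of \S\ref{ss:mp}. A multi-partition is determined by the heights of its boxes, so Theorem~\ref{thm:general} gives $e_i=e_i^\bx$ and $f_i=f_i^\bx$ on regular multi-partitions, together with the remaining claims. \qed

\subsection{Proof of Theorem \ref{thm:greene}}
We first compare brackets with beads. Fix $x\in\bz$. Call a bead in position $x$ or $x+1$ \emph{paired} if its runner has beads in both positions, and \emph{single} otherwise. Two paired beads on one runner have levels differing by exactly $K$, the one in position $x$ being higher.

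The single beads in position $x$ correspond bijectively to the addable nodes of color $x$, and those in position $x+1$ to the removable ones. The node $(k;r,m)$ corresponds to the $r$th bead on the runner of charge
\begin{equation}\label{eq:charge}
q=x+r-m\le x+|\bl| .
\end{equation}
Its height is the level of that bead plus $x\xi_\oO$. If $\bl$ is regular, \eqref{eq:gap} shows that for single beads $\beta,\gamma$ in positions $x,x+1$,
\begin{equation}\label{eq:single}
\beta\prec\gamma\quad\Longleftrightarrow\quad u(\beta)>u(\gamma).
\end{equation}
Removing a box of color $i$ moves one bead from $x+1$ to $x$ for every $x\equiv i$, and changes no levels.

Let $P$ be any finite set of beads. For an interval $J\subset\br$, let $\mat_x(J)$ be the largest number of disjoint pairs $\beta\prec\gamma$ in $P$ with positions $x,x+1$ and with both levels in $J$.

\begin{Lemma}\label{lem:two}
Suppose beads of $P$ are moved between positions $x$ and $x+1$, keeping their levels, in such a way that $\mat_x(J)$ is unchanged for every interval $J$. Then, for every $N\ge 1$, the largest size of a subset of $P$ with no chain of $N+1$ beads is unchanged.
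\end{Lemma}

\begin{proof}
Let $S$ be such a subset before the move. It is a disjoint union of $N$ antichains $S_1,\dots,S_N$, some of which may be empty. By symmetry, it suffices to find a union of $N$ antichains after the move that is at least as large.

Let $P^0$ be the set of beads in positions $x$ and $x+1$. Let $S_d^-$ and $S_d^+$ be the parts of $S_d$ in positions $<x$ and $>x+1$. Put
\[
\theta_d=\max u(S_d^-)-K,\qquad\theta_d'=\min u(S_d^+)+K,
\]
with $\max\varnothing=-\infty$ and $\min\varnothing=+\infty$. The set $S_d^-\cup S_{d'}^+$ is an antichain if and only if $\theta_d+K<\theta'_{d'}$. A bead of $P^0$ is incomparable with all of it if and only if its level lies in $(\theta_d,\theta'_{d'})$.

Renumber the sets $S_d^-$ and the sets $S_d^+$ separately, so that both $(\theta_d)$ and $(\theta_d')$ are weakly increasing. We still have $\theta_d+K<\theta_d'$. Put $J_d=(\theta_d,\theta_d')$. The number of these intervals containing a real number $u$ is
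\[
m(u)=\#\{d:\theta_d<u\}-\#\{d:\theta_d'\le u\},
\]
and so is the same as before the renumbering. Set $\theta_0'=-\infty$ and $\theta_{N+1}=+\infty$. The set where $m=1$ is the disjoint union of the intervals
\[
I_d=J_d\cap[\theta'_{d-1},\theta_{d+1}].
\]

Each $I_d$ is connected and is covered exactly once by the original open intervals, so it meets at most one of them. Thus the beads of $S\cap P^0$ with level in $I_d$ form an antichain. It follows that
\begin{equation}\label{eq:bound}
|S\cap P^0|\le\#\{\beta\in P^0:m(u(\beta))\ge1\}-\sum_d\mat_x(I_d).
\end{equation}
The right side is unchanged by the move. We show that it is attained afterwards.

Start $T_d$ with a largest antichain among the beads of $P^0$ with level in $I_d$. By K\"onig's theorem it omits exactly $\mat_x(I_d)$ of them. Next consider a bead of $P^0$ whose level lies in at least two of the $J_d$. If its position is $x$, add it to $T_d$ for the largest such $d$. If its position is $x+1$, use the smallest such $d$.

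A bead added to $T_d$ in position $x$ has level $<\theta'_{d-1}$, while every bead of $T_d$ in position $x+1$ has level $\ge\theta'_{d-1}$. A bead added in position $x+1$ has level $>\theta_{d+1}$, while every bead of $T_d$ in position $x$ has level $\le\theta_{d+1}$. So $T_d$ is an antichain, with levels in $J_d$. The antichains $S_d^-\cup T_d\cup S_d^+$ are disjoint, and by \eqref{eq:bound} their union has at least $|S|$ elements.
\end{proof}

\begin{Lemma}\label{lem:mat}
Let $\bl$ be regular with $e_i^\bx\bl\ne0$, and let $x\equiv i$. Suppose that the beads of $P$ in positions $x,x+1$ are those on a set of runners that carries all the single beads. Then every $\mat_x(J)$ is the same for $\bl$ and for $e_i^\bx\bl$.
\end{Lemma}

\begin{proof}
Let $\beta\prec\gamma$ be paired beads on one runner. If only one of them has level in $J$, then that bead belongs to no pair counted by $\mat_x(J)$. If both do, then some largest matching contains $(\beta,\gamma)$. Indeed, if a matching contains $(\beta,\gamma')$ and $(\beta',\gamma)$, then
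\[
u(\beta')\ge u(\gamma)+K=u(\beta)\ge u(\gamma')+K,
\]
and we can exchange partners. If it uses only one of $\beta,\gamma$, we can replace that pair by $(\beta,\gamma)$.

So $\mat_x(J)$ is the number of such pairs in $J$, plus the matching number of the single beads in $J$. By \eqref{eq:single}, which holds for both $\bl$ and $e_i^\bx\bl$, the latter is the number of canceling pairs of brackets with both levels in $J$. The operator $e_i^\bx$ changes neither the paired beads nor the canceling pairs.
\end{proof}

We now prove part (i). Fix $j$ and an integer $Q$. For $N_-,N_+\ge1$, let $P$ be the set of beads with position in $(j-N_-,j+N_+]$ on runners of charge at most $Q$. Let $g(\bl;N_-,N_+)$ be the largest size of a subset of $P$ with no chain of $N_-+1$ beads, minus the number of beads of $P$ with position $\le j$.

The function $g$ is weakly increasing in $N_+$. It is also weakly increasing in $N_-$, because we can add all the beads in the new position to an optimal subset.

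Let $\bl^\circ$ be the highest weight element of the component of $\bl$. We show by induction on $|\bl|$ that
\begin{equation}\label{eq:claim}
g(\bl;N_-,N_+)=v_j(\bl)-v_j(\bl^\circ)\quad\text{if }N_\pm>|\bl|\text{ and }Q\ge j+N_++2|\bl| .
\end{equation}
Part (i) follows by taking $N_\pm=N$ and $Q=j+3N$. By \eqref{eq:charge}, the bound on $Q$ ensures that, for every $x\le j+N_+$, all single beads for the positions $x,x+1$ lie on runners of charge at most $Q$.

Suppose $\bl=\bl^\circ$. Let $x,x+1$ be two positions in the window. Match each paired bead in position $x+1$ with its partner, and each single one with the bead whose bracket cancels it. This injects the beads in position $x+1$ into those in position $x$, and sends each bead to a smaller one for $\prec$. So $P$ is partitioned into chains, each of which occupies consecutive positions starting at $j-N_-+1$. A subset with no chain of $N_-+1$ beads meets each of these chains in at most as many beads as the chain has in positions $\le j$. The set of all beads in positions $\le j$ attains this bound. Hence $g=0$, as required.

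Otherwise choose $i$ with $e_i^\bx\bl\ne0$. Since $n\ge2$, there are $N_\pm'\in\{N_\pm-1,N_\pm\}$ and $N_\pm''\in\{N_\pm,N_\pm+1\}$ such that none of
\[
j-N_-',\quad j+N_+',\quad j-N_-'',\quad j+N_+''
\]
is congruent to $i$. For both of the resulting windows, $e_i^\bx$ moves no bead in or out. Apply Lemmas~\ref{lem:two} and~\ref{lem:mat} in turn to the disjoint pairs of positions $x,x+1$ with $x\equiv i$. They show that the largest size in the definition of $g$ is unchanged by $e_i^\bx$. The number of beads in positions $\le j$ rises by $v_j(\bl)-v_j(e_i^\bx\bl)$.

Both windows satisfy the hypotheses of \eqref{eq:claim} for $e_i^\bx\bl$. By induction, $g(\bl;N_-',N_+')$ and $g(\bl;N_-'',N_+'')$ both equal $v_j(\bl)-v_j(\bl^\circ)$. Monotonicity now gives \eqref{eq:claim}.

For part (ii), Theorem~\ref{thm:brackets} and part (i) show that a regular $\bl$ lies in $\im M_\bx$ if and only if $g_j(\bl)=v_j(\bl)$ for $j=0,\dots,n-1$. Consider a runner $(k,q)$ with $m_1$ beads in $P_j$, of which $m_0$ have position $\le j$. Let $D$ be the number of boxes $(k;r,m)$ of $\bl$ with $q+m-r=j$. Row $r$ contains such a box exactly when $q-r+1\le j$ and its bead has position $>j$. We claim that
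\[
\min(N,m_1)=m_0+D .
\]
Recall that $N>|\bl|$. If $q\ge j$, there are $N$ rows with $j-N<q-r+1\le j$. Their beads all lie in $P_j$, and they are exactly the beads counted by $m_0+D$. If $q<j$, only rows $r\le N$ have beads in $P_j$, and every bead in position $>j$ lies in $P_j$ and is counted by $D$. This proves the claim.

The numbers $D$ add up to $v_j(\bl)$. A short set meets each runner in at most $\min(N,m_1)$ beads. So $g_j(\bl)\le v_j(\bl)$, with equality if and only if $\bl$ is $j$-standard. \qed

\subsection{Proof of Theorem \ref{thm:sharp}}
Condition (ii) is necessary by Theorem~\ref{thm:brackets}. Since $\bx$ is general, $\xi_\Omega$ and $\xi_\oO$ are nonzero. Suppose $\xi_\Omega<0$, and take $\bfv=(1,\dots,1)$. Consider the points with $s=0$, with $x_a=0$ on $\oO$, and with $x_a\ne0$ on $\Omega$. They form an irreducible set of dimension $\ell=d(\bfv)$. The only generating functions that are nonzero on it are the traces of powers of the $\Omega$-cycle, and these have negative weight. Its closure is therefore an element of $\cB$ that is not contained in $\mL(\bfv)$. The case $\xi_\oO<0$ is the same, so (i) is necessary.

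Now assume (i), and suppose there is a nonempty regular $\bl$ killed by all $e_i^\bx$. We show that (ii) fails. Reflecting the quiver transposes all diagrams, negates colors and exchanges $\xi_\Omega$ with $\xi_\oO$. It preserves regularity, so statements about rows have counterparts for columns.

Let $b=(k;r,m)$ be the highest box of $\bl$, and let $i$ be its color. It is removable, so by \eqref{eq:gap} there is an addable node $a$ of color $i$ with $h(a)>h(b)+K$. An addable node adjacent to a box of $\bl$ is less than $K$ above that box. So $a$ is the \emph{corner} $(k';1,1)$ of an empty component.

Call a box \emph{blocked} if some corner of the same color is higher than it by an amount in $(0,K)$. We claim that $(k;1,A+1)$ is not blocked for $0\le A<m$. Suppose it is blocked by $(k'';1,1)$. Then $(k'';r,m-A)$ is higher than $b$, so it is not in $\bl$. Hence there is a least $\rho$ with $\lambda(k)_\rho-A>\lambda(k'')_\rho$. The box in row $\rho$ and column $\lambda(k)_\rho-A$ has arm $A$ in $\lambda(k)$ and leg $-1$ in $\lambda(k'')$. This gives an illegal triple, which proves the claim. By symmetry, the first $r$ boxes of the first column are not blocked either.

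By symmetry we may also assume $m\ge r$. Then $(k;1,m-r+1)$ has color $i$. Let $\bm\mu$ be the shortest single row in component $k$ whose last box has color $i$. It has at most $\min(n,m)$ boxes. Its only removable node is no higher than $b$, and so is canceled because of $a$. Thus $\bm\mu$ is killed by all the raising operators.

An illegal triple of $\bm\mu$ involving another component would give a blocked box of $\bm\mu$, and there is none. An illegal triple involving only component $k$ exists exactly when $|\bm\mu|=n$ and $\xi_\Omega>(n-1)\xi_\oO$. Outside this case, $\bm\mu$ violates (ii).

In the remaining case, $i=p(k)-1$ and $m\ge n$. If $r=1$, then $(k;2,m-n+1)$ is higher than $b$ and so is not in $\bl$. Then $(k;1,m-n+1)$ has arm $n-1$ and leg $0$, which is illegal. Hence $r\ge2$. The column of two boxes in component $k$ is therefore unblocked, and its last box has color $i$ and is no higher than $b$. It is regular, because $\xi_\oO>(n-1)\xi_\Omega$ is false. So this column violates (ii). \qed

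\section{Application to the monomial crystal}\label{sec:monomial}

Let $\g$ be any symmetrizable Kac--Moody algebra, and put $a_{ij}=\langle\alpha_i^\vee,\alpha_j\rangle$. Fix $K>0$ and real numbers $c_{ij}$, for $i\ne j$, with $c_{ij}+c_{ji}=K$. Set
\[
A_{i,h}=Y_{i,h}\,Y_{i,h+K}\prod_{j\ne i}Y_{j,h+c_{ij}}^{\,a_{ji}},
\]
and define $\tilde e_i$, $\tilde f_i$ and good monomials as in \S\ref{ss:main}.

\begin{Theorem}\label{thm:kashiwara}
Let $M=\prod_{k=1}^\ell Y_{p(k),\xi_k}$ be any dominant monomial, and let $\Lambda=\sum_k\Lambda_{p(k)}$. The monomials obtained from $M$ by applying the operators $\tilde e_i$ and $\tilde f_i$ are all good, and they form a copy of $B(\Lambda)$.
\end{Theorem}

\begin{proof}
For symmetric $\g$, put $c_a=c_{ij}$ for every arrow $a\colon i\to j$. The result then follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:inj}.

In general we fold; compare \cite{SS}. Choose positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. Form a graph whose vertex set is a disjoint union of sets $I_i$ of size $d_i$, with no edges inside any $I_i$. For $i\ne j$, join $I_i$ to $I_j$ by $-d_ia_{ij}$ edges, in such a way that each vertex of $I_i$ meets $-a_{ij}$ of them and each vertex of $I_j$ meets $-a_{ji}$. Give each arrow from $I_i$ to $I_j$ the degree $c_{ij}$. Put $\widehat\Lambda=\sum_k\sum_{u\in I_{p(k)}}\Lambda_u$. By \cite[Theorem 5.1]{Kas2} there is a map $\Sigma\colon B(\Lambda)\to B(\widehat\Lambda)$ that preserves highest weight elements and intertwines $e_i$ and $f_i$ with $\prod_{u\in I_i}e_u$ and $\prod_{u\in I_i}f_u$.

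The injective homomorphism $\Theta\colon Y_{i,h}\mapsto\prod_{u\in I_i}Y_{u,h}$ sends $A_{i,h}$ to $\prod_{u\in I_i}A_{u,h}$. For $u\in I_i$, the $u$-string of $\Theta(M')$ is the $i$-string of $M'$, and it is unaffected by the operators at the other vertices of $I_i$. So $\Theta$ intertwines $\tilde e_i$ and $\tilde f_i$ with the corresponding products.

Apply the symmetric case to $\Theta(M)$. By induction from the highest weight element, for each $b\in B(\Lambda)$ we have $\Psi(\Sigma b)=\Theta(M_b)$ for a unique monomial $M_b$, and this monomial is good. The map $b\mapsto M_b$ commutes with the crystal operators and sends the highest weight element to $M$. It is injective by Lemma~\ref{lem:inj}.
\end{proof}

\begin{Remark}
Take $K=2$, $c_{ij}=1$ and $\xi_k\in\bz$. Then our operators are those of \cite[\S3]{Kas3}, and Theorem~\ref{thm:kashiwara} is Conjecture~1 there. Since the set of all monomials is not a crystal, the component of $M$ in that conjecture is understood as the set generated from $M$. Goodness says that $y_{i,h}>0$ implies $y_{i,h+1}\ge0$, which is the property Kashiwara observed by computer. The union of these components is therefore a set of the kind requested in \cite[Problem 1]{Kas3}.
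\end{Remark}

\section{Questions}

Theorem~\ref{thm:general} describes $\im M_\bx$ in every symmetric type, but only as the set generated from one element. Our non-recursive description uses the abacus, and we have it only for $\asl_n$.

\begin{Question}
Is there an analogue of Theorem~\ref{thm:greene} in other types?
\end{Question}

The multiplicity of $B(\nu)$ in $\cB$ is the number of regular components of weight $\nu$ whose strings have no uncanceled ``)''. We do not know a closed formula for it.

\begin{Question}
What is the character of $\cB$, and is there a natural algebraic construction of the $\g$-module with this crystal?
\end{Question}

\begin{thebibliography}{KTWWY}

\bibitem[A+]{A+} S.~Allen, J.~Isaac, C.~Moscariello, R.~Muth, B.~D.~Uwase, L.~Walton. Kleshchev multipartitions, affine Mirkovi\'c--Vilonen polytopes, and representations of KLR algebras in type $\mathtt A_1^{(1)}$. arXiv:2606.00421.

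\bibitem[AKT]{AKT} S.~Ariki, V.~Kreiman, S.~Tsuchioka. On the tensor product of two basic representations of $U_v(\asl_e)$. {\it Adv. Math.} {\bf 218} (2008), 28--86.

\bibitem[Bia]{BB} A.~Bia\l ynicki-Birula. Some theorems on actions of algebraic groups. {\it Ann. of Math.} {\bf 98} (1973), 480--497.

\bibitem[DOV]{DOV} D.~Dauvergne, J.~Ortmann, B.~Vir\'ag. The directed landscape. {\it Acta Math.} {\bf 229} (2022), 201--285.

\bibitem[Fay]{Fay} M.~Fayers. Partition models for the crystal of the basic $U_q(\asl_n)$-module. {\it J. Algebraic Combin.} {\bf 32} (2010), 339--370.

\bibitem[FLOTW]{FLOTW} O.~Foda, B.~Leclerc, M.~Okado, J.-Y.~Thibon, T.~Welsh. Branching functions of $A_{n-1}^{(1)}$ and Jantzen--Seitz problem for Ariki--Koike algebras. {\it Adv. Math.} {\bf 141} (1999), 322--365.

\bibitem[Gan]{Gan} E.~Gansner. Acyclic digraphs, Young tableaux and nilpotent matrices. {\it SIAM J. Algebraic Discrete Methods} {\bf 2} (1981), 429--440.

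\bibitem[GH]{GH} T.~Gerber, G.~Hiss. Branching graphs for finite unitary groups in non-defining characteristic. arXiv:1502.01868.

\bibitem[Gre]{Gre} C.~Greene. An extension of Schensted's theorem. {\it Adv. Math.} {\bf 14} (1974), 254--265.

\bibitem[Jac]{Jac} N.~Jacon. Kleshchev multipartitions and extended Young diagrams. arXiv:1706.07595.

\bibitem[JL]{JL} N.~Jacon, C.~Lecouvey. A combinatorial decomposition of higher level Fock spaces. {\it Osaka J. Math.} {\bf 50} (2013), 897--920.

\bibitem[JMMO]{JMMO} M.~Jimbo, K.~Misra, T.~Miwa, M.~Okado. Combinatorics of representations of $U_q(\asl(n))$ at $q=0$. {\it Comm. Math. Phys.} {\bf 136} (1991), 543--566.

\bibitem[KTWWY]{KTWWY} J.~Kamnitzer, P.~Tingley, B.~Webster, A.~Weekes, O.~Yacobi. Highest weights for truncated shifted Yangians and product monomial crystals. arXiv:1511.09131.

\bibitem[Kas1]{Kas1} M.~Kashiwara. On crystal bases. {\it CMS Conf. Proc.} {\bf 16} (1995), 155--197.

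\bibitem[Kas2]{Kas2} M.~Kashiwara. Similarity of crystal bases. {\it Contemp. Math.} {\bf 194} (1996), 177--186.

\bibitem[Kas3]{Kas3} M.~Kashiwara. Realizations of crystals. {\it Contemp. Math.} {\bf 325} (2003), 133--139. arXiv:math/0202268.

\bibitem[KS]{KS} M.~Kashiwara, Y.~Saito. Geometric construction of crystal bases. {\it Duke Math. J.} {\bf 89} (1997), 9--36.

\bibitem[Lus1]{Lus1} G.~Lusztig. Quivers, perverse sheaves, and quantized enveloping algebras. {\it J. Amer. Math. Soc.} {\bf 4} (1991), 365--421.

\bibitem[Lus2]{Lus2} G.~Lusztig. On quiver varieties. {\it Adv. Math.} {\bf 136} (1998), 141--182.

\bibitem[Mal]{Mal} A.~Malkin. Tensor product varieties and crystals. ADE case. arXiv:math/0103025.

\bibitem[MM]{MM} K.~Misra, T.~Miwa. Crystal base for the basic representation of $U_q(\asl(n))$. {\it Comm. Math. Phys.} {\bf 134} (1990), 79--88.

\bibitem[Nak1]{Nak1} H.~Nakajima. Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras. {\it Duke Math. J.} {\bf 76} (1994), 365--416.

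\bibitem[Nak2]{Nak2} H.~Nakajima. Quiver varieties and Kac--Moody algebras. {\it Duke Math. J.} {\bf 91} (1998), 515--560.

\bibitem[Nak3]{Nak3} H.~Nakajima. Quiver varieties and tensor products. {\it Invent. Math.} {\bf 146} (2001), 399--449.

\bibitem[Nak4]{Nak4} H.~Nakajima. $t$-analogs of $q$-characters of quantum affine algebras of type $A_n$, $D_n$. {\it Contemp. Math.} {\bf 325} (2003), 141--160.

\bibitem[NY]{NY} H.~Nakajima, K.~Yoshioka. Instanton counting on blowup. I. {\it Invent. Math.} {\bf 162} (2005), 313--355.

\bibitem[Sai]{Sai} Y.~Saito. Crystal bases and quiver varieties. {\it Math. Ann.} {\bf 324} (2002), 675--688.

\bibitem[SS]{SS} B.~Salisbury, T.~Scrimshaw. Virtual crystals and Nakajima monomials. arXiv:1707.09638.

\bibitem[ST]{ST} S.~V~Sam, P.~Tingley. Combinatorial realizations of crystals via torus actions on quiver varieties. arXiv:1205.5847.

\bibitem[Tin]{Tin} P.~Tingley. Monomial crystals and partition crystals. {\it SIGMA} {\bf 6} (2010), Paper 035.

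\end{thebibliography}

\end{document}
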